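\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\BH}{\mathrm{B}(\mathcal{H})}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\RHP}{\mathrm{RHP}}
\newcommand{\RH}{\mathrm{RHerglotz}}
\newcommand{\dfn}[1]{{\bf #1}}

\title[Coefficient algebras for Herglotz representations]{Coefficient algebras for free Herglotz representations}
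\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free Herglotz function sends the noncommutative ball over a $C^*$-algebra $A$ to the noncommutative right half plane over a $C^*$-algebra $B\subseteq\BH$. Pascoe, Passer and Tully-Doyle represented such functions by a unitary and a completely positive map into $\BH$. We study when the map can be taken into $B$. For separable $A\neq\C$, this is possible for every function if and only if $B$ is separably injective. It is possible for every $A$ if and only if $B$ is injective. When $B$ is a von Neumann algebra, we characterize the individual functions which are representable, and those which arise from conditional expectations, with no assumption on the spectrum of the unitary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic functions of nonnegative real part on the unit disk are parametrized by measures on the circle $\T$.

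\begin{theorem}[Herglotz \cite{herg}]\label{classical}
A function $h$ on the unit disk is holomorphic, with $\RE h\geq0$ and $h(0)=1$, exactly when
\[
h(x)=\int_\T\frac{1+ux}{1-ux}\,d\mu(u)
\]
for some probability measure $\mu$.
\end{theorem}

The theorem remains true for functions with values in any unital $C^*$-algebra $B$, with $\mu$ a unital completely positive (ucp) map from $C(\T)$ to $B$. The values of $\mu$ stay in $B$ because the Taylor coefficients of $h$ prescribe $\mu$ on a dense subspace.

There are several multivariable versions. Agler \cite{ag} treated the bidisk, and Popescu \cite{pop} and Jury and Martin \cite{jm} treated the noncommutative row ball. Pascoe, Passer and Tully-Doyle \cite{ppt}, using the model theory of Ball, Marx and Vinnikov \cite{bmv}, treated the noncommutative ball over an arbitrary $C^*$-algebra. There the Taylor coefficients prescribe only part of the completely positive map, and the rest must be filled in. We ask whether this can be done without leaving $B$. The question matters in operator-valued free probability, where the map should be a conditional expectation onto $B$. Williams \cite{will} characterized the Cauchy transforms of bounded self-adjoint variables in that setting, and \cite{pt} shows that the obvious extension to unbounded variables is false.

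\subsection{The noncommutative context}
All $C^*$-algebras, inclusions and representations are unital. Let $\Ball(A)$ be the set of square matrices over $A$, of all sizes, with norm less than $1$. Let $\RHP(B)$ be the set of square matrices over $B$ with nonnegative real part. A \dfn{free function} $f$ preserves matrix size and satisfies $\alpha f(X)=f(Y)\alpha$ whenever $\alpha X=Y\alpha$ for a rectangular scalar matrix $\alpha$. A \dfn{regular Herglotz function} is a free function $h:\Ball(A)\to\RHP(B)$ with $h(0)=I$. As in \cite{ppt}, the set of these is written $\RH(A,B)$.

We apply linear maps to matrices entrywise, and write $U$ for $U\otimes I_n$. The function $h$ is \dfn{representable} if there are a $C^*$-algebra $M\supseteq A$, a unitary $U\in M$ and a ucp map $R:M\to B$ such that
\begin{equation}\label{rep}
h(X)=R\left[(I+UX)(I-UX)^{-1}\right],\qquad X\in\Ball(A).
\end{equation}
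If $A=B$ and $R$ can be taken to be a conditional expectation, we say that $h$ \dfn{arises from a conditional expectation}. The pair $(A,B)$ has the \dfn{Herglotz property} if every $h\in\RH(A,B)$ is representable. Our starting point is the following result.

\begin{theorem}[Pascoe, Passer and Tully-Doyle \cite{ppt}]\label{ppt}
For every $C^*$-algebra $A$ and Hilbert space $\cH$, the pair $(A,\BH)$ has the Herglotz property.
\end{theorem}

In \cite[Theorem 1.2]{ppt} this is stated for all pairs $(A,B)$. The proof given there produces a map into $\BH$, and the general statement is false.

\begin{example}\label{ex}
Let $A=\C^2$, so that $X=(x_+,x_-)$ is a pair of strictly contractive matrices. Let $B=\mathbf c$, the algebra of convergent sequences. Let the $n$th coordinate of $h(X)$ be $(I+x^n)(I-x^n)^{-1}$, where $x=x_+$ for even $n$ and $x=x_-$ for odd $n$. These coordinates tend to $I$, so $h\in\RH(\C^2,\mathbf c)$.

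Suppose that \eqref{rep} holds. Let $R_n$ be the $n$th coordinate of $R$ and let $p=(1,0)\in A$. For even $n$ we have $R_n((Up)^n)=1$, so $R_n(p)=1$ by the Cauchy--Schwarz inequality. For odd $n$ we get $R_n(1-p)=1$ in the same way. Thus the sequence $R(p)$ does not converge, which is a contradiction.
\end{example}

Every $h\in\RH(A,B)$ has an expansion
\[
h(X)=I+2\sum_{k\geq1}m_k(X,\dots,X)
\]
with unique multilinear maps $m_k:A^k\to B$, which we call its \dfn{moments} (see Section \ref{moments}). These act on matrices by the rule
\[
m_k(a_1\otimes\alpha_1,\dots,a_k\otimes\alpha_k)=m_k(a_1,\dots,a_k)\otimes\alpha_1\cdots\alpha_k .
\]
Formula \eqref{rep} says that $m_k(a_1,\dots,a_k)=R(Ua_1\cdots Ua_k)$.

\subsection{Main results}
The \dfn{density} of a normed space is the least cardinality of a dense subset. For an infinite cardinal $\kappa$, we call $B$ \dfn{$\kappa$-injective} if, for all operator systems $S\subseteq T$ with $T$ of density at most $\kappa$, every ucp map $S\to B$ has a ucp extension $T\to B$. For $\kappa=\aleph_0$ we say \dfn{separably injective}; see \cite{sw2,cl} for related notions. The algebra is \dfn{injective} if it is $\kappa$-injective for all $\kappa$. Equivalently, there is a ucp projection of $\BH$ onto $B$. We write $\mathfrak c=2^{\aleph_0}$.

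The pair $(\C,B)$ always has the Herglotz property. Our first result shows that a second variable changes the situation completely.

\begin{theorem}\label{main}
Let $A\neq\C$ and $B$ be $C^*$-algebras.
\begin{enumerate}
\item If $A$ is separable, then $(A,B)$ has the Herglotz property if and only if $B$ is separably injective.
\item If $B$ is a von Neumann algebra, then $(A,B)$ has the Herglotz property if and only if $B$ is injective. If $B$ is separable, then $(A,B)$ has it if and only if $B$ is finite dimensional.
\item The pair $(A_1,B)$ has the Herglotz property for every $C^*$-algebra $A_1$ if and only if $B$ is injective.
\item If $B$ has density at most $\mathfrak c$, for instance if $B$ acts faithfully on a separable Hilbert space, then $(B,B)$ has the Herglotz property if and only if $B$ is injective.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{necessity}. Sufficiency follows quickly from Theorem \ref{ppt}. The main point is necessity: we encode an arbitrary extension problem for completely positive maps in Herglotz functions, and for separable problems two variables are enough. The two notions of injectivity in the theorem are both needed. The algebra $B=\ell^\infty/c_0$ is separably injective, by its countable interpolation property, and is not injective. So $(\C^2,B)$ has the Herglotz property and $(B,B)$ does not.

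The closest earlier results concern linear maps. If $f:A\to B$ is a complete contraction and $(I+f)(I-f)^{-1}$ is representable, then $f(a)=R(Ua)$, so $f$ has decomposable norm at most $1$. Haagerup \cite{haa} proved that a von Neumann algebra $B$ is injective if and only if the completely bounded and decomposable norms agree on maps $\C^n\to B$ for all $n$. A recent preprint of Okayasu \cite{oka} solves Haagerup's problem of whether $n=3$ suffices. These results account for the von Neumann algebra case of (2) when $A=\C^n$ with $n\geq3$. They say nothing when $A=\C^2$, where the two norms always agree \cite{haa}. Decomposition of maps into $C^*$-algebras was studied by Smith and Williams \cite{sw1,sw2}. Farenick, Kavruk and Paulsen \cite{fkp} characterized the weak expectation property by the solvability in $B$ of finite, strictly positive completion problems. Our argument handles infinitely many non-strict inequalities at once, and uses none of these results.

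When the Herglotz property fails, one wants to know which functions are representable. Let $B\subseteq\BH$ be a von Neumann algebra with commutant $B'$. Extend the moments of $h$ to the algebraic tensor product $A\odot B'$ by
\[
\widetilde m_k(a_1\otimes c_1,\dots,a_k\otimes c_k)=m_k(a_1,\dots,a_k)\,c_1\cdots c_k .
\]
We call $h$ \dfn{positive on the commutant} if
\begin{equation}\label{commutant}
\RE\Big(I+2\sum_{k\geq1}\widetilde m_k(X,\dots,X)\Big)\geq0
\end{equation}
for every strictly upper triangular matrix $X$ over $A\odot B'$ with $\|X\|_{\max}\leq1$. The sum is finite. For $A=\C^d$, this amounts to substituting contractive matrices over $B'$ for the $d$ variables of $h$.

\begin{theorem}\label{criterion}
Let $A$ be a $C^*$-algebra and $B$ a von Neumann algebra. A function $h\in\RH(A,B)$ is representable if and only if it is positive on the commutant.
\end{theorem}

The condition is automatic for $B=\BH$, so Theorem \ref{criterion} extends Theorem \ref{ppt} to every von Neumann algebra. It is a nonlinear counterpart of Kirchberg's description of decomposable maps by maximal tensor products; see \cite[Chapter 14]{pis}.

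Finally, we turn to free probability. Call $h\in\RH(B,B)$ \dfn{modular} if
\begin{equation}\label{modular}
m_k(b_1,\dots,b_k)=m_k(b_1,\dots,b_{k-1},1)\,b_k
\end{equation}
for all $k\geq1$ and $b_j\in B$. This condition was isolated in \cite{ppt}, as an identity for the values of $h$ at nilpotent matrices. It is necessary for $h$ to arise from a conditional expectation. In \cite[Theorem 2.5]{ppt} it is shown to be sufficient when $B$ is a von Neumann algebra and $h$ is represented by a unitary whose spectrum omits part of the circle. The general identification of the functions which arise from conditional expectations is left open there.

\begin{theorem}\label{expectation}
Let $B$ be a $C^*$-algebra and $h\in\RH(B,B)$.
\begin{enumerate}
\item If $B$ is injective, then $h$ arises from a conditional expectation if and only if it is modular.
\item If $B$ is a von Neumann algebra, then $h$ arises from a conditional expectation if and only if it is modular and positive on the commutant. One can take $B\subseteq M$ to be an inclusion of von Neumann algebras, with a normal expectation, if and only if in addition each $m_k$ is separately normal.
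\end{enumerate}
Moreover, if $B$ is not injective, and either is a von Neumann algebra or has density at most $\mathfrak c$, then some modular function in $\RH(B,B)$ is not representable at all.
\end{theorem}

Theorems \ref{criterion} and \ref{expectation} are proved in Section \ref{construction}. We do not classify all pairs in which both algebras are nonseparable. In particular, we do not know whether the bound on the density in Theorem \ref{main}(4) can be dropped for $C^*$-algebras which are not von Neumann algebras.

\section{Regular Herglotz functions and their moments}\label{moments}

From now on $B\subseteq\BH$. We use the theorems of Stinespring and Arveson, and the basic facts on multiplicative domains, as presented in \cite{pau}.

\subsection{Moments and cumulants}
A free function $g$ on $\Ball(A)$ which is bounded on each smaller ball has a norm convergent expansion $g(X)=\sum_k g_k(X,\dots,X)$ with multilinear coefficients \cite[Chapter 7]{kvv}. Write $\langle X_1,\dots,X_k\rangle$ for the block matrix with $X_1,\dots,X_k$ on the superdiagonal and zeros elsewhere. Then $g_k(X_1,\dots,X_k)$ is the upper right block of $g(\langle X_1,\dots,X_k\rangle)$. In particular, the coefficients are unique and take values in the same algebra as $g$.

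For $h\in\RH(A,B)$, the Cayley transform $f=(h-I)(h+I)^{-1}$ is a free function with $\|f\|\leq1$ and $f(0)=0$. Hence $\|f(X)\|\leq\|X\|$ by the Schwarz lemma. Conversely, each free function $f$ with this bound gives a regular Herglotz function $h=(I+f)(I-f)^{-1}$. Thus $h$ is bounded on each smaller ball, and its moments exist. The coefficients $f_k$ of $f$ are the (Boolean) \dfn{cumulants} of $h$. Since $(h+I)/2=(I-f)^{-1}$, we have, with $m_0=1$,
\begin{equation}\label{recursion}
m_k(a_1,\dots,a_k)=\sum_{j=1}^k f_j(a_1,\dots,a_j)\,m_{k-j}(a_{j+1},\dots,a_k).
\end{equation}
The next lemma is standard.

\begin{lemma}\label{boolean}
Let $\pi$ be a representation of $A$ on $\cK$, let $U$ be a unitary on $\cK$, and let $V:\cH\to\cK$ be an isometry. Put $Q=1-VV^*$. Then
\begin{equation}\label{mom}
m_k(a_1,\dots,a_k)=V^*U\pi(a_1)U\pi(a_2)\cdots U\pi(a_k)V
\end{equation}
holds for all $k$ and $a_j$ if and only if
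\begin{equation}\label{cum}
f_k(a_1,\dots,a_k)=V^*U\pi(a_1)QU\pi(a_2)\cdots QU\pi(a_k)V
\end{equation}
holds for all $k$ and $a_j$.
\end{lemma}

\begin{proof}
Insert $1=VV^*+Q$ between consecutive factors $U\pi(a_j)$ in \eqref{mom}, and sort the terms by the first occurrence of $VV^*$. This shows that the right sides of \eqref{mom} and \eqref{cum} are related by \eqref{recursion}. That recursion determines either sequence from the other.
\end{proof}

If $h$ is representable, then a Stinespring dilation $R=V^*\pi(\cdot)V$ gives \eqref{mom}, where we write $U$ for $\pi(U)$.

\subsection{Representations obtained by extension}

\begin{proposition}\label{sufficient}
If $A$ has density at most $\kappa$ and $B$ is $\kappa$-injective, then $(A,B)$ has the Herglotz property.
\end{proposition}

\begin{proof}
Let $h\in\RH(A,B)$. Theorem \ref{ppt} gives \eqref{rep} with $R:M\to\BH$. We may assume that $M=C^*(A,U)$, which has density at most $\kappa$. Let $S\subseteq M$ be the span of $1$, the words $Ua_1\cdots Ua_k$, and their adjoints. The moments lie in $B$, so $R(S)\subseteq B$. Any ucp extension $M\to B$ of $R|_S$ represents $h$.
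\end{proof}

\section{Injectivity as a consequence of the Herglotz property}\label{necessity}

\begin{definition}
A family $(e_\gamma)_{\gamma\in\Gamma}$ of contractions in $A$ is \dfn{orthonormal} if some state $\omega$ satisfies $\omega(e_\gamma^*e_{\gamma'})=\delta_{\gamma\gamma'}$. For an infinite cardinal $\kappa$, we call $A$ \dfn{$\kappa$-wide} if it has an orthonormal family of contractions with $|\Gamma\times\N|=\kappa$.
\end{definition}

Every $C^*$-algebra is $\aleph_0$-wide, as the family consisting of $1$ alone shows. The coordinate functions and Haar measure show that $C(\T^\kappa)$ is $\kappa$-wide.

\begin{theorem}\label{necessary}
Let $A\neq\C$ be $\kappa$-wide. Suppose that either
\begin{enumerate}
\item[(a)] $(A,B)$ has the Herglotz property, or
\item[(b)] $A=B$ and every modular function in $\RH(B,B)$ is representable.
\end{enumerate}
Then $B$ is $\kappa$-injective.
\end{theorem}

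The hypotheses of Theorem \ref{necessary} are in force throughout the next two subsections.

\subsection{Encoding matrix inequalities in a Herglotz function}
Let $t_+,t_-\in\BH$ be positive and invertible, with $t_++t_-=1$. A pair $(C_+,C_-)$ of square matrices over $B$, of the same size, is \dfn{admissible} if
\[
C_+t_+^{-1}C_+^*+C_-t_-^{-1}C_-^*\leq I .
\]
Here, as before, $t_\pm$ stands for $t_\pm\otimes I$. Admissibility is equivalent to $[C_+\ C_-]^*[C_+\ C_-]\leq t_+\oplus t_-$. The key lemma says that $t_\pm$ can be replaced in $\kappa$ such inequalities by elements of $B$.

\begin{lemma}\label{encoding}
Let $\mathcal C$ be a set of at most $\kappa$ admissible pairs. There are positive $b_+,b_-\in B$ with $b_++b_-=1$ such that
\begin{equation}\label{lmi}
[C_+\ C_-]^*[C_+\ C_-]\leq b_+\oplus b_-\qquad\text{for all }(C_+,C_-)\in\mathcal C .
\end{equation}
\end{lemma}

\begin{proof}
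Fix an orthonormal family $(e_\gamma)_{\gamma\in\Gamma}$ with $|\Gamma\times\N|=\kappa$, and its state $\omega$. Padding a pair with zeros preserves admissibility, and \eqref{lmi} for the padded pair implies \eqref{lmi} for the original. So we may assume that $\mathcal C$ is listed as $(C_+^{\gamma,k},C_-^{\gamma,k})$ for $\gamma\in\Gamma$ and $k\geq1$, where $C_\pm^{\gamma,k}$ has size $2^k$. (Split $\N$ into infinitely many infinite sets $N_n\subseteq\{k:2^k\geq n\}$, list the pairs of size $n$ along $\Gamma\times N_n$, and fill unused places with zero.) We index rows and columns by words $v,w\in\{+,-\}^k$.

{\bf A row and a column of scalar polynomials.}
Since $A\neq\C$, there is $a_+\in A$ with $0\leq a_+\leq1$ whose spectrum contains $0$ and $1$. Put $a_-=1-a_+$, and choose states $\rho_\pm$ with $\rho_i(a_j)=\delta_{ij}$. For $X\in M_n(A)$ with $\|X\|\leq1$, define scalar $n\times n$ matrices, depending linearly on $X$, by
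\[
x_\pm=\rho_\pm(X),\qquad y_\pm=\tfrac12(x_+\pm x_-),\qquad
\ell_\gamma=\omega(Xe_\gamma),\qquad \ell'_\gamma=\omega(e_\gamma^*X).
\]
We have $\|x_\pm\|\leq\|X\|$, and therefore
\[
y_+y_+^*+y_-y_-^*\leq I,\qquad y_+^*y_++y_-^*y_-\leq I .
\]
Bessel's inequality in the GNS space of $\omega$ gives $\sum_\gamma\ell_\gamma\ell_\gamma^*\leq I$ and $\sum_\gamma(\ell'_\gamma)^*\ell'_\gamma\leq I$. For $v\in\{+,-\}^k$, put
\begin{align*}
p_{\gamma,k,v}&=\ell_\gamma\; y_+^k\,y_-\,(y_{v_1}x_{v_1})\cdots(y_{v_k}x_{v_k}),\\
q_{\gamma,k,v}&=(x_{v_1}y_{v_1})\cdots(x_{v_k}y_{v_k})\,y_-\,y_+^k\;\ell'_\gamma .
\end{align*}
Summing over $v$, then $k$, then $\gamma$ gives
\begin{equation}\label{rowcol}
\sum_{\gamma,k,v}p_{\gamma,k,v}\,p_{\gamma,k,v}^*\leq I,\qquad
\sum_{\gamma,k,v}q_{\gamma,k,v}^*\,q_{\gamma,k,v}\leq I .
\end{equation}
For the sum over $k$ we have used the telescoping estimate
\[
\sum_k y_+^ky_-y_-^*(y_+^*)^k\leq\sum_k y_+^k(I-y_+y_+^*)(y_+^*)^k\leq I
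\]
and its mirror image. The sums in \eqref{rowcol} converge in norm, as they are bounded sums of positive elements of $M_n$.

{\bf The function.}
For $X\in\Ball(A)$, define
\[
F_\pm(X)=\sum_{\gamma,k}\ \sum_{v,w}\,(C_\pm^{\gamma,k})_{vw}\otimes p_{\gamma,k,v}\,q_{\gamma,k,w},
\]
\[
f(X)=F_+(X)x_++F_-(X)x_- .
\]
Thus $F_\pm(X)$ is the product of the row $(p_{\gamma,k,v})$, the block diagonal contraction $\bigoplus C_\pm^{\gamma,k}$, and the column $(q_{\gamma,k,w})$. The tails of the row and column tend to zero in norm. So the sum over $(\gamma,k)$ converges in norm, and $f(X)\in M_n(B)$. Each term respects intertwinings, so $f$ is free.

The operators $t_\pm$ commute with scalar matrices. Hence
\[
f(X)=\begin{bmatrix}F_+(X)t_+^{-1/2}&F_-(X)t_-^{-1/2}\end{bmatrix}
\begin{bmatrix}t_+^{1/2}\otimes x_+\\ t_-^{1/2}\otimes x_-\end{bmatrix}.
\]
The first factor is the product of the row, the direct sum of the contractions $[C_+^{\gamma,k}t_+^{-1/2}\ \ C_-^{\gamma,k}t_-^{-1/2}]$, and two copies of the column. It is therefore a contraction. The second factor has norm at most $\|X\|$, because $t_++t_-=1$. Thus $\|f(X)\|\leq\|X\|$.

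{\bf Recovering the matrices from the coefficients.}
Fix $(\gamma_0,k)$ and put $d=6k+5$. The terms of $f$ of degree $d$ are exactly those with index $k$, and each contains a product of $d$ linear factors. Evaluating at $\langle X_1,\dots,X_d\rangle$ shows that $f_d(X_1,\dots,X_d)$ is obtained from these terms by evaluating the $j$th linear factor at $X_j$.

We work in $A\otimes M_2^{\otimes k}$. For scalar contractions $\alpha,\beta$, put $Z(\alpha,\beta)=a_+\otimes\alpha+a_-\otimes\beta$. This is a contraction, and at this point $x_+=\alpha$ and $x_-=\beta$. Let $\nu_j$ and $\tau_j$ be the matrices $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ acting in the $j$th tensor factor. Choose the contractions $X_1,\dots,X_{d-1}$ according to the position they occupy in $p_{\gamma,k,v}\,q_{\gamma,k,w}$:
\begin{itemize}
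\item use $e_{\gamma_0}^*\otimes I$ for $\ell_\gamma$, and $e_{\gamma_0}\otimes I$ for $\ell'_\gamma$;
\item use $Z(I,I)$ for each factor of the two powers $y_+^k$, and $Z(I,-I)$ for the two adjacent factors $y_-$;
\item use $Z(I,\nu_j)$ for $y_{v_j}$ and $y_{w_j}$, and $Z(I,\tau_j)$ for $x_{v_j}$ and $x_{w_j}$.
\end{itemize}
The factors in the first item become $\delta_{\gamma\gamma_0}I$, and those in the second become $I$. In the $j$th tensor factor, $y_\pm$ becomes the matrix unit $E_{\pm,\pm}$. So $y_{v_j}x_{v_j}$ becomes $E_{v_j,+}$, and $x_{w_j}y_{w_j}$ becomes $E_{+,w_j}$. Altogether, $p_{\gamma,k,v}\,q_{\gamma,k,w}$ becomes $\delta_{\gamma\gamma_0}E_{v,w}$, and
\begin{equation}\label{recover}
f_d(X_1,\dots,X_{d-1},a_\pm\otimes I)=C_\pm^{\gamma_0,k}.
\end{equation}

{\bf Applying the representation.}
In case (a), represent $(I+f)(I-f)^{-1}$, and take a Stinespring dilation $R=V^*\pi(\cdot)V$. Put $V_0=V$. By \eqref{cum} and \eqref{recover},
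\begin{equation}\label{factor}
C_\pm^{\gamma_0,k}=G\,\big(\pi(a_\pm)V_0\otimes I\big),
\end{equation}
where $G=V^*U\pi(X_1)QU\cdots\pi(X_{d-1})QU$ is a contraction.

In case (b), put $f^\sharp(X)=f(X)X$ and $h^\sharp=(I+f^\sharp)(I-f^\sharp)^{-1}$. This function is modular, since $h^\sharp(X)=I+2(I-f^\sharp(X))^{-1}f(X)X$. Represent $h^\sharp$ and dilate as before. We have $V^*UV=f_1^\sharp(1)=0$, so $QUV=UV$. We also have $f^\sharp_{d+1}(X_1,\dots,X_d,I)=f_d(X_1,\dots,X_d)$. Hence \eqref{factor} holds with $V_0=UV$.

In both cases $V_0$ is an isometry which does not depend on $(\gamma_0,k)$. Put $b_\pm=V_0^*\pi(a_\pm)V_0$. This equals $R(a_\pm)$ in case (a) and $R(U^*a_\pm U)$ in case (b), so $b_\pm\in B$. These elements are positive and sum to $1$. Finally,
\[
\begin{bmatrix}a_+&0\\0&a_-\end{bmatrix}-\begin{bmatrix}a_+^2&a_+a_-\\a_-a_+&a_-^2\end{bmatrix}
=a_+a_-\otimes\begin{bmatrix}1&-1\\-1&1\end{bmatrix}\geq0 .
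\]
Together with \eqref{factor}, this gives \eqref{lmi}.
\end{proof}

\subsection{From matrix inequalities to completely positive extensions}

\begin{lemma}\label{approx}
Let $B_0\subseteq B$ be a $C^*$-subalgebra of density at most $\kappa$, and let $t\in\BH$ be self-adjoint. There are ucp maps $\psi:\BH\to\BH$ which fix $B_0$ pointwise and for which the distance from $\psi(t)$ to $B$ is arbitrarily small.
\end{lemma}

\begin{proof}
We may assume that $\|t\|\leq1$. Let $0<\varepsilon\leq\frac12$ and $t_\pm=\frac12(1\pm\varepsilon t)$, so that $t_\pm\geq\frac14$. Apply Lemma \ref{encoding} to a dense subset of the admissible pairs with entries in $B_0$. By continuity, \eqref{lmi} holds for all such pairs. The pairs $(\frac12,0)$ and $(0,\frac12)$ show that $b_\pm\geq\frac14$. So \eqref{lmi} may be written as
\begin{equation}\label{inverse}
C_+b_+^{-1}C_+^*+C_-b_-^{-1}C_-^*\leq I .
\end{equation}

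Let $\mathcal V\subseteq\BH\oplus\C\oplus\C$ be the self-adjoint subspace of all triples
\[
(y-\alpha_+t_+^{-1}-\alpha_-t_-^{-1},\ \alpha_+,\ \alpha_-),\qquad y\in B_0,\ \alpha_\pm\in\C .
\]
Let $\Theta$ send this triple to $y-\alpha_+b_+^{-1}-\alpha_-b_-^{-1}$. We claim that $\Theta$ is completely positive. A positive element of $M_n(\mathcal V)$ is given by $Y\in M_n(B_0)$ and positive $\alpha_\pm\in M_n$ with
\[
t_+^{-1}\otimes\alpha_++t_-^{-1}\otimes\alpha_-\leq Y .
\]
For $\eta>0$, the pair $C_\pm=(Y+\eta I)^{-1/2}(1\otimes\alpha_\pm^{1/2})$ is admissible and has entries in $B_0$. By \eqref{inverse},
\[
b_+^{-1}\otimes\alpha_++b_-^{-1}\otimes\alpha_-\leq Y+\eta I .
\]
Letting $\eta\to0$ proves the claim.

The space $\mathcal V$ contains the positive invertible element $e=(9-t_+^{-1}-t_-^{-1},1,1)$. Applying Arveson's theorem to the operator system $e^{-1/2}\mathcal Ve^{-1/2}$, we extend $\Theta$ to a completely positive map $\BH\oplus\C\oplus\C\to\BH$. Put $\psi(x)=\Theta(x,0,0)$. Then $\psi$ fixes $B_0$, so it is ucp, and
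\[
\psi(t_+^{-1})=b_+^{-1}+\Theta(0,1,0)\geq b_+^{-1}.
\]
Likewise $\psi(t_-^{-1})\geq b_-^{-1}$.

Write $b_\pm=\frac12(1\pm\varepsilon b)$ with $b\in B$ self-adjoint. We have $(1+x)^{-1}\geq1-x$ for $x>-1$, and $(1+x)^{-1}\leq1-x+2\varepsilon^2$ for $|x|\leq\varepsilon$. Therefore
\[
1\mp\varepsilon b\leq(1\pm\varepsilon b)^{-1}\leq\psi\big((1\pm\varepsilon t)^{-1}\big)\leq1\mp\varepsilon\psi(t)+2\varepsilon^2 .
\]
The two choices of sign together give $\|\psi(t)-b\|\leq2\varepsilon$.
\end{proof}

We remove the error by successive approximation, a familiar device in the theory of almost isometric extensions; compare \cite{lin}.

\begin{proof}[Proof of Theorem \ref{necessary}]
Let $S\subseteq T$ be operator systems, with $T$ of density at most $\kappa$, and let $\phi:S\to B$ be ucp. By Zorn's lemma, it is enough to extend $\phi$ to $S+\C x$ for one self-adjoint $x\in T$.

Take a ucp extension $\phi_0:S+\C x\to\BH$, and put $B_0=C^*(\phi(S))$. Suppose that $\phi_{j-1}$ and $B_{j-1}$ have been constructed. Lemma \ref{approx} gives a ucp map $\psi_j$ fixing $B_{j-1}$ and an element $b_j\in B$ such that $\phi_j=\psi_j\circ\phi_{j-1}$ satisfies $\|\phi_j(x)-b_j\|\leq2^{-j}$. Put $B_j=C^*(B_{j-1},b_j)$, which again has density at most $\kappa$.

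Every $\phi_j$ extends $\phi$. Since $\psi_{j+1}$ fixes $b_j$,
\[
\|\phi_{j+1}(x)-b_j\|=\|\psi_{j+1}(\phi_j(x)-b_j)\|\leq2^{-j}.
\]
So $(\phi_j(x))$ is a Cauchy sequence, and its limit lies in $B$. The pointwise limit of the maps $\phi_j$ is the required extension.
\end{proof}

\subsection{The classification}
It remains to compare the different notions of injectivity.

\begin{lemma}\label{compare}
Let $B$ be a $C^*$-algebra.
\begin{enumerate}
\item If $B$ is $\kappa$-injective and has density at most $\kappa$, then $B$ is injective.
\item If $B$ is a separably injective von Neumann algebra, then $B$ is injective.
\item If $B$ is separably injective and infinite dimensional, then $B$ is $\mathfrak c$-wide. In particular, it is not separable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi:S\to B$ be ucp, and let $\phi_0:S+\C x\to\BH$ be a ucp extension, with $x$ self-adjoint. The identity map of $B$ extends to a ucp map $B+\C\phi_0(x)\to B$. Composing it with $\phi_0$ gives a $B$-valued extension of $\phi$. Now apply Zorn's lemma.

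(2) For each finite dimensional operator system $F\subseteq\BH$, extend the inclusion $F\cap B\to B$ to a ucp map $F\to B$. A pointwise weak$^*$ cluster point of these maps, as $F$ increases, is a ucp projection of $\BH$ onto $B$.

(3) Choose pairwise orthogonal positive elements $g_n\in B$ of norm one, and states $\rho_n$ with $\rho_n(g_m)=\delta_{nm}$. The formula
\[
\lambda\mapsto\lambda_\infty1+\sum_n(\lambda_n-\lambda_\infty)g_n,\qquad\lambda_\infty=\lim_n\lambda_n,
\]
defines a ucp map $\mathbf c\to B$. For $z\in\T$, extend it to a ucp map $\Psi_z$ on the $C^*$-subalgebra of $\ell^\infty$ generated by $\mathbf c$ and $(z^n)_n$. Put $e_z=\Psi_z((z^n)_n)$.

The state $\rho_n\circ\Psi_z$ takes the value $1$ at the $n$th minimal projection, so it is evaluation at $n$. Thus $\rho_n(e_z)=z^n$. As $e_z$ is a contraction, it lies in the multiplicative domain of $\rho_n$, and $\rho_n(e_z^*e_w)=(\bar zw)^n$. Any weak$^*$ cluster point $\omega$ of the averages $\frac1N\sum_{n\leq N}\rho_n$ therefore satisfies $\omega(e_z^*e_w)=\delta_{zw}$. In particular, $\|e_z-e_w\|\geq\sqrt2$ for $z\neq w$.
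\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every ``if'' statement follows from Proposition \ref{sufficient}, since finite dimensional $C^*$-algebras are injective.

Conversely, if $(A,B)$ has the Herglotz property and $A\neq\C$, then $B$ is separably injective by Theorem \ref{necessary}. This proves (1). Combined with parts (2) and (3) of Lemma \ref{compare}, it proves (2).

For (3), let $\kappa$ be the density of $B$. Apply Theorem \ref{necessary} to $C(\T^\kappa)$, and then Lemma \ref{compare}(1).

For (4), we may assume that $B$ is infinite dimensional. It is separably injective by Theorem \ref{necessary}, and hence $\mathfrak c$-wide by Lemma \ref{compare}(3). A second application of Theorem \ref{necessary} shows that it is $\mathfrak c$-injective. By Lemma \ref{compare}(1), it is injective.
\end{proof}

\section{The construction of representations over a von Neumann algebra}\label{construction}

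Let $N\subseteq B'$ be a von Neumann algebra. An \dfn{$N$-covariant realization} of $h\in\RH(A,B)$ consists of $(\cK,\pi,U,V)$ satisfying \eqref{mom}, together with a representation $\sigma$ of $N$ on $\cK$. We require that $\sigma(N)$ commute with $\pi(A)$ and $U$, and that $\sigma(c)V=Vc$ for $c\in N$.

In this situation $x\mapsto V^*xV$ is a normal ucp map from $\sigma(N)'$ to $N'$. So if $B$ is a von Neumann algebra, a $B'$-covariant realization with $\pi$ faithful gives a representation of $h$, with $M=\sigma(B')'$.

\subsection{Positivity on the commutant}
The next proof combines Theorem \ref{ppt} with two classical tools: passage to a minimal system, and Sch\"affer's form of the unitary dilation.

\begin{proposition}\label{covariant}
Let $B$ be a von Neumann algebra, and let $h\in\RH(A,B)$ be positive on the commutant. Then $h$ has a $B'$-covariant realization with $\pi$ faithful. If $A$ is a von Neumann algebra and the moments of $h$ are separately normal, then $\pi$ can be chosen normal.
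\end{proposition}

\begin{proof}
{\bf A Herglotz function on a larger ball.}
Put $\widetilde A=A\otimes_{\max}B'$. Let $X$ be any square matrix over $A\odot B'$ with $\|X\|_{\max}\leq1$, and put $T_k=\widetilde m_k(X,\dots,X)$. Condition \eqref{commutant} at the points $\langle X,\dots,X\rangle$ says that the block Toeplitz matrices of the sequence $(\dots,T_1^*,I,T_1,\dots)$ are positive. Hence $\|T_k\|\leq1$, and $\RE(I+2\sum_kz^kT_k)\geq0$ for $|z|<1$.

Taking $X=\langle x_1,\dots,x_k\rangle$ shows that $\widetilde m_k$ is contractive for the maximal norm, so it extends to $\widetilde A$. The Toeplitz inequalities pass to matrices over $\widetilde A$ by continuity. Thus the $\widetilde m_k$ are the moments of a function $\widetilde h\in\RH(\widetilde A,\BH)$. By \eqref{recursion} and induction, its cumulants are
\begin{equation}\label{tildef}
\widetilde f_k(a_1\otimes c_1,\dots,a_k\otimes c_k)=f_k(a_1,\dots,a_k)\,c_1\cdots c_k .
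\end{equation}

Theorem \ref{ppt} gives $(\cK,\widetilde\pi,U,V)$ satisfying \eqref{mom} for $\widetilde h$. Form the unitary
\[
W=\begin{bmatrix}0&W_{12}\\W_{21}&W_{22}\end{bmatrix}=\begin{bmatrix}0&V^*U\\V&QU\end{bmatrix}
\]
on $\cH\oplus\cK$. For a tuple $\mathbf x=(x_1,\dots,x_k)$ in $\widetilde A$, put
\[
\Pi(\mathbf x)=\widetilde\pi(x_1)W_{22}\widetilde\pi(x_2)\cdots W_{22}\widetilde\pi(x_k).
\]
By Lemma \ref{boolean},
\begin{equation}\label{transfer}
\widetilde f_k(\mathbf x)=W_{12}\Pi(\mathbf x)W_{21}.
\end{equation}

{\bf Minimality forces covariance.}
Let $\cK_1$ be the closed span of the ranges of the operators $\Pi(\mathbf x)W_{21}$. Let $\cK_0$ consist of the vectors of $\cK_1$ annihilated by every $W_{12}\Pi(\mathbf x)$. Both spaces are invariant under $W_{22}$ and $\widetilde\pi(\widetilde A)$. Moreover $W_{21}\cH\subseteq\cK_1$ and $W_{12}\cK_0=0$.

Put $\cL=\cK_1\ominus\cK_0$. Restrict $\widetilde\pi$ to $\cL$ and compress $W$ to $\cH\oplus\cL$, keeping the same notation. Now $W$ is a contraction and \eqref{transfer} still holds. In addition, the ranges of the operators $\Pi(\mathbf x)W_{21}$ span a dense subspace of $\cL$, and the operators $W_{12}\Pi(\mathbf x)$ separate the points of $\cL$.

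Put $\pi(a)=\widetilde\pi(a\otimes1)$ and $\sigma(c)=\widetilde\pi(1\otimes c)$. By \eqref{tildef} and \eqref{transfer}, for all tuples $\mathbf x,\mathbf y$ we have
\begin{align*}
W_{12}\Pi(\mathbf x)\big(\sigma(c)W_{22}-W_{22}\sigma(c)\big)\Pi(\mathbf y)W_{21}&=0,\\
W_{12}\Pi(\mathbf x)\big(\sigma(c)W_{21}-W_{21}c\big)&=0,\\
\big(W_{12}\sigma(c)-cW_{12}\big)\Pi(\mathbf y)W_{21}&=0 .
\end{align*}
Hence $W$ commutes with $c\oplus\sigma(c)$ for every $c\in B'$.

If the moments are separately normal, then so are the cumulants, by \eqref{recursion}. The map $a\mapsto W_{12}\Pi(\mathbf x)\pi(a)\Pi(\mathbf y)W_{21}$ is then normal for all tuples of elementary tensors. So $\pi$ has normal matrix coefficients against two total sets of vectors, and is normal.

{\bf Dilation.}
Let $\theta$ be a faithful representation of $A$ on an infinite dimensional space $\cG$, chosen normal if $A$ is a von Neumann algebra. Choose a unit vector $g\in\cG$ and an isometry $S$ on $\cG$ with $SS^*=1-gg^*$. Put $\cD=\cH\oplus\cL$. The operator
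\[
\widehat W=\begin{bmatrix}
1\otimes S^*&0&0\\
(1-WW^*)^{1/2}\otimes g^*&W&0\\
-W^*\otimes gg^*&(1-W^*W)^{1/2}\otimes g&1\otimes S
\end{bmatrix}
\]
is unitary on $(\cD\otimes\cG)\oplus\cD\oplus(\cD\otimes\cG)$. Write this space as $\cH\oplus\widehat\cK$, where
\[
\widehat\cK=(\cD\otimes\cG)\oplus\cL\oplus(\cD\otimes\cG).
\]
Extend $\pi$ and $\sigma$ to commuting representations $\widehat\pi$ and $\widehat\sigma$ on $\widehat\cK$, by using $1\otimes\theta(a)$ and $(c\oplus\sigma(c))\otimes1$ on the two new summands. Then $\widehat\pi$ is faithful, and it is normal when $\pi$ and $\theta$ are. Also, $\widehat W$ commutes with $c\oplus\widehat\sigma(c)$.

Let $\widehat W_{ij}$ be the blocks of $\widehat W$ relative to $\cH\oplus\widehat\cK$. The displayed matrix is lower triangular and $\widehat\pi$ is block diagonal, so
\[
f_k(a_1,\dots,a_k)=\widehat W_{12}\widehat\pi(a_1)\widehat W_{22}\cdots\widehat W_{22}\widehat\pi(a_k)\widehat W_{21}.
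\]
Since $\widehat W$ is unitary and $\widehat W_{11}=0$, the operator $\widehat V=\widehat W_{21}$ is an isometry and $\widehat U=\widehat W_{22}+\widehat W_{21}\widehat W_{12}$ is a unitary. They satisfy $\widehat V^*\widehat U=\widehat W_{12}$ and $(1-\widehat V\widehat V^*)\widehat U=\widehat W_{22}$. By Lemma \ref{boolean}, $(\widehat\cK,\widehat\pi,\widehat U,\widehat V,\widehat\sigma)$ is the required realization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Sufficiency follows from Proposition \ref{covariant}. Conversely, suppose that \eqref{rep} holds, and let $R=V^*\pi(\cdot)V$ be the minimal Stinespring dilation. Since $R(M)\subseteq B$, Arveson's commutant lifting theorem \cite[Theorem 1.3.1]{arv} gives a representation $\sigma$ of $B'$ which commutes with $\pi(M)$ and satisfies $\sigma(c)V=Vc$. Let $\widetilde\pi$ be the representation of $A\otimes_{\max}B'$ defined by $\pi$ and $\sigma$. For $X$ as in \eqref{commutant}, the operator $T=U\widetilde\pi(X)$ is a nilpotent contraction, and
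\[
I+2\sum_k\widetilde m_k(X,\dots,X)=V^*(I+T)(I-T)^{-1}V .
\]
The right side has nonnegative real part.
\end{proof}

\subsection{Modular functions and conditional expectations}
A map which represents a modular function need not be a conditional expectation. Instead of imposing a spectral condition, we change the action of $B$ on the part of the space which the moments do not detect.

\begin{lemma}\label{central}
Let $h\in\RH(B,B)$ be modular, and suppose that $h$ has an $N$-covariant realization. Then it has one in which $\pi(b)V=Vb$ for all $b\in B$. If $B$ is a von Neumann algebra and the original $\pi$ is normal, then so is the new one.
\end{lemma}

\begin{proof}
Let $\cK_o$ be the closed span of the vectors
\[
\zeta=\pi(b_k^*)U^*\cdots\pi(b_1^*)U^*V\xi,\qquad k\geq1,\ b_j\in B,\ \xi\in\cH .
\]
It is invariant under $\pi(B)$, $U^*$ and $\sigma(N)$, and it contains $U^*V\cH$. Let $P$ be the projection onto $\cK_o$. For $\zeta$ as above, \eqref{modular} gives
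\[
V^*\pi(b^*)\zeta=m_k(b_1,\dots,b_kb)^*\xi=b^*m_k(b_1,\dots,b_k)^*\xi=b^*V^*\zeta .
\]
Hence $\pi(b)PV=PVb$. It follows that $z=1-V^*PV$ commutes with $B$.

Take the polar decomposition $(1-P)V=Jz^{1/2}$. Then $J^*J$ commutes with $B$, and $\sigma(c)J=Jc$ for $c\in N$. So there is a decomposition
\[
\cK=\cK_o\oplus J\cH\oplus\cK_r
\]
into subspaces which reduce $\sigma$. Fix a unit vector $\xi_0\in\cH$. By identifying $\cK_r$ with $\cK_r\otimes\xi_0$, we embed $\cK$ in
\[
\cK'=\cK_o\oplus J\cH\oplus(\cK_r\otimes\cH).
\]
Let $U'$ equal $U$ on $\cK$ and the identity on $\cK'\ominus\cK$. Let $\sigma'$ equal $\sigma$ on the first two summands and $\sigma|_{\cK_r}\otimes1$ on the third. Define
\[
\pi'(b)=\pi(b)|_{\cK_o}\oplus JbJ^*\oplus(1\otimes b).
\]
Then $\pi'$ is a representation, normal if $\pi$ is, and $\sigma'(N)$ commutes with $\pi'(B)$ and $U'$. Moreover,
\[
\pi'(b)V=\pi(b)PV+Jbz^{1/2}=PVb+Jz^{1/2}b=Vb .
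\]
Finally, $\pi'$ and $U'^*$ agree with $\pi$ and $U^*$ on the invariant subspace $\cK_o$, and $U'^*V=U^*V$ has range in $\cK_o$. So the adjoint of the right side of \eqref{mom} is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expectation}]
Suppose that $h$ arises from a conditional expectation. Then it is modular, by the bimodule property. If $B$ is a von Neumann algebra, then $h$ is positive on the commutant by Theorem \ref{criterion}. If the inclusion and the expectation are normal, then the moments are separately normal.

For the converse in (1), Theorem \ref{ppt} gives a realization which is covariant for $N=\C$. By Lemma \ref{central}, we may assume that $\pi(b)V=Vb$. Then $\pi$ is faithful, and we identify $B$ with $\pi(B)$. Let $\Phi:\BH\to B$ be a ucp projection. The ucp map $E(x)=\Phi(V^*xV)$ on $\mathrm B(\cK)$ fixes $B$, so it is a conditional expectation. It represents $h$, since $\Phi$ fixes the moments.

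For the converse in (2), Proposition \ref{covariant} and Lemma \ref{central} give a $B'$-covariant realization with $\pi(b)V=Vb$. Then $E(x)=V^*xV$ is a conditional expectation of $M=\sigma(B')'$ onto $B\cong\pi(B)$, and it represents $h$. If the moments are separately normal, we can take $\pi$ normal. In that case $\pi(B)$ is a von Neumann subalgebra of $M$ and $E$ is normal.

For the last assertion, suppose that every modular function in $\RH(B,B)$ is representable. We may assume that $B$ is infinite dimensional. By case (b) of Theorem \ref{necessary}, $B$ is separably injective. If $B$ is a von Neumann algebra, it is injective by Lemma \ref{compare}(2). If $B$ has density at most $\mathfrak c$, then it is $\mathfrak c$-wide by Lemma \ref{compare}(3), hence $\mathfrak c$-injective by case (b) again, and hence injective by Lemma \ref{compare}(1).
\end{proof}

\end{document}
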